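# Exact Bounds on Glassy Dynamics in Two Dimensions: Momentum Conservation Forbids Particle Localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermal displacement in two-dimensional (2D) glass formers grows with system size. This growth has been established numerically and explained by harmonic elasticity. Here we derive it from Newton's equations for repulsive soft-core mixtures in equilibrium, at any density and positive temperature. No reference configuration, harmonic approximation, or ergodicity is assumed. Let $\Lambda$ be the smaller of the observation time and the box length. We prove that the mean-squared thermal displacement grows at least as $\ln\Lambda$. In a homogeneous phase without ballistic self-motion, the coefficient of the bound is the Debye one, evaluated with the relaxed moduli. We also prove that the time-averaged self-intermediate scattering function decays faster than every inverse power of $\ln\Lambda$. The divergence therefore involves almost every particle, and the Lamb–Mössbauer factor vanishes whether or not the structure relaxes.

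---

Long-wavelength fluctuations destroy the positional order of 2D crystals [1], and they also affect 2D supercooled liquids. Flenner and Szamel found that transient localization fades as the system is enlarged [2]. Shiba, Yamada, Kawasaki, and Kim traced this to sound waves [3]. Their simulations support the Debye expression for the mean-squared thermal displacement (MSTD),

$$
\langle|\mathbf u|^2\rangle\simeq\frac{k_BT}{2\pi}\Big(\frac1\mu+\frac1M\Big)\ln L ,\tag{1}
$$

where $L$ is the box length, $\mu$ is the shear modulus, and $M$ is the longitudinal (bulk plus shear) modulus. Colloid experiments confirmed the effect [4]. Later work examined the low-frequency spectrum [5], the viscoelastic and hydrodynamic regimes [6], and normal liquids [7].

The theoretical basis of these observations is less secure [8]. Equation (1) presupposes Gaussian elastic fluctuations, as does the replica argument for the loss of localization in 2D amorphous solids [9]. The rigorous results of Mermin–Wagner type are static [1,10,11]. The closest are those of Richthammer and of Fiedler and Richthammer [11], who show that a Gibbs measure tolerates a shift of order $\sqrt{\ln L}$ at the center of a box. This gives a logarithmic bound for particles identified by a suitable labeling rule, with a coefficient unrelated to the moduli. It does not show that a trajectory ever makes the shift, which is the question in a glass. Positive self-diffusion has been proved for Brownian hard cores [12], but that result relies on the noise.

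In this Letter we treat the deterministic dynamics. We consider $N$ particles of finitely many species in a periodic square of side $L$, at fixed density. The pair potentials $\phi_{\alpha\beta}(r)$ are nonnegative, twice continuously differentiable for $r>0$, and zero for $r\ge a$. For some $\nu>2$ they satisfy

$$
\phi\ge c\,r^{-\nu}\ \ \text{at small } r,\qquad |\phi'|/r+|\phi''|\le C r^{-\nu-2}.\tag{2}
$$

The 2D soft-core model of Ref. [3] belongs to this class, with $\nu=12$, after an irrelevant constant is subtracted. Initial data are canonical and the dynamics is Newtonian. Displacements $\Delta\mathbf r(t)$ are measured relative to the center of mass of the whole system.

We use reduced units and set $\Lambda=\min(t,L)$. The positive constants $c$ and $C$ come from static estimates. They depend on the potentials, masses, density, and temperature, but not on $t$ or $L$.

For a correlation function $X$, define the window average

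$$
\overline X(t)=\frac1{t^2}\int_0^t\!\!\int_0^tX(s-s')\,ds\,ds' .
$$

Then $U(t)=\frac12\overline{\langle|\Delta\mathbf r|^2\rangle}(t)$ is the variance of a particle's position about its own mean position during a time $t$. We take it as the MSTD.

The moduli are defined through the transverse and longitudinal parts of the current $\mathbf j(\mathbf k)=\sum_j\mathbf p_je^{-i\mathbf k\cdot\mathbf r_j}$:

$$
\mu_\tau(\mathbf k)=\frac{\langle|j_T(\mathbf k,\tau)-j_T(\mathbf k,0)|^2\rangle}{L^2k_BT\,k^2\tau^2},\tag{3}
$$

and likewise $M_\tau(\mathbf k)$ with $j_L$. These are the stress autocorrelation functions averaged over a window $\tau$. For undamped sound they reduce at small $k$ to $\rho c_T^2$ and $\rho c_L^2$, the values used in Ref. [3].

**Theorem 1.** *Choose $0<k_c\le1$ and $\tau\ge1$. Let $\mu,M>0$ be upper bounds on $\mu_\tau(\mathbf k),M_\tau(\mathbf k)$ for $0<k\le k_c$. With $S(\mathbf k)$ the static structure factor, put*

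$$
J=\frac1\mu+\frac1M,\qquad \varepsilon^2=\frac1N\sum_{0<k\le4k_c}S(\mathbf k),\qquad w=\frac{\langle|\Delta\mathbf r(\tau)|^4\rangle^{1/4}}{\tau}.
$$

*There is a constant $C$, independent of these choices, such that whenever $k_c\Lambda>1$ and $\gamma=C\tau/\sqrt{\ln(k_c\Lambda)}<1$,*

$$
U(t)\ge\frac{k_BT}{2\pi}\,\frac{(1-\gamma)^2\,\ln(k_c\Lambda)}{\big[J^{-1/2}+\gamma+C(\sqrt\varepsilon+w)\big]^2}.\tag{4}
$$

The proofs are given in the Supplemental Material. The quantities $\mu_\tau$, $M_\tau$, $\varepsilon$, and $w$ are always bounded by static constants. Taking $k_c=\tau=1$ therefore gives, with no further hypothesis,

$$
U(t)\ge c\ln\Lambda\qquad\text{for large }\Lambda.\tag{5}
$$

Two mild conditions remove the corrections in Eq. (4). Suppose that, after $L\to\infty$, we have $\varepsilon\to0$ as $k_c\to0$ and $w\to0$ as $\tau\to\infty$. The first condition expresses homogeneity, and holds if $S(\mathbf k)$ is bounded near $k=0$. The second excludes ballistic self-motion. Letting $\Lambda\to\infty$, then $k_c\to0$, and then $\tau\to\infty$, we obtain

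$$
\liminf_{\Lambda\to\infty}\frac{U(t)}{\ln\Lambda}\ \ge\ \frac{k_BT}{2\pi}\Big(\frac1\mu+\frac1M\Big).\tag{6}
$$

Here $\mu$ and $M$ are the relaxed moduli, defined as the upper limits of $\max_{k\le k_c}\mu_\tau$ and $\max_{k\le k_c}M_\tau$ in the same order. If $\mu=0$, the left side is infinite.

Equation (1) thus becomes an exact lower bound, with its full coefficient. Anharmonicity, disorder, and damping cannot reduce that coefficient except through the moduli. In a supercooled liquid, $\tau$ in Eq. (4) may be placed on the stress plateau, and the structural relaxation time does not enter.

The proof combines the idea of the Bogoliubov inequality [1] with that of bounding transport by conserved or almost conserved quantities [13]. The slow quantity here is the momentum around the tagged particle, weighted by the elastic Green function. Smoothing it over a time $\tau$ replaces the high-frequency moduli by those of Eq. (3).

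The proof also constrains the velocity spectrum, whose low-frequency form was discussed in Ref. [3]. By Eq. (S10), the spectrum of the infinite system cannot stay below a fixed fraction, less than one, of its Debye value throughout a neighborhood of $\omega=0$, under the conditions of Eq. (6).

A divergent second moment does not by itself exclude localization, since a few mobile particles could produce it while the rest remain pinned. We therefore turn to the self-intermediate scattering function $F_s(\mathbf q,t)=\langle e^{i\mathbf q\cdot\Delta\mathbf r(t)}\rangle$.

**Theorem 2.** *For every $\mathbf q\ne0$ and $p>0$ there is a constant $C_{q,p}$ such that, for $\Lambda\ge2$,*

$$
0\le\overline{F_s}(\mathbf q,t)\le C_{q,p}\,(\ln\Lambda)^{-p}.\tag{7}
$$

Neither homogeneity nor any assumption on the moduli is needed.

The mechanism is Galilean invariance. A boost $\mathbf V$ shifts the spectrum of $F_s$ by $\mathbf q\cdot\mathbf V$. For a limited time, a particle cannot distinguish a global boost from a boost of a large surrounding disk. In 2D, the variance of the rate of change of the disk's smoothed momentum stays bounded as the disk grows. Together these facts force spectral weight out of the elastic line at each successive frequency scale.

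Theorem 2 excludes, for these potentials, an arrested state with a positive Lamb–Mössbauer factor, of the kind that mode-coupling theory predicts in 2D [14]. It also controls the overlap used in four-point correlation functions. For any threshold $b$, we have $\Theta(b-|\mathbf x|)\le e^{1-|\mathbf x|^2/b^2}$, and the right side is a positive superposition of plane waves. Dominated convergence then gives

$$
\overline{\langle\Theta(b-|\Delta\mathbf r|)\rangle}(t)\to0\qquad(\Lambda\to\infty).\tag{8}
$$

The fraction of particles that remain within any fixed distance of their starting points thus tends to zero. Neither argument yields such a conclusion in three dimensions. There the sum over modes in Theorem 1 converges, and the variance used in Theorem 2 grows with the radius.

In conclusion, the unbounded fluctuation reported in Ref. [3], and its removal of the plateaus of $F_s$ and the overlap, follow from the equations of motion. The results are one-sided, time-averaged bounds with unoptimized constants. Elastic theory suggests that Eq. (7) can be improved to a power of $\Lambda$ [9], which we have not proved. Attractive potentials and aging or metastable ensembles are not covered. The theorems place no constraint on bond-breakage or cage-relative functions, so an ideal 2D glass defined through such relative quantities remains possible.

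---

# Supplemental Material

## I. Model and equilibrium estimates

Below, $\mathbf r_j$, $\mathbf v_j$, $\mathbf p_j$, and $\mathbf F_j$ are the unwrapped position, velocity, momentum, and force in the frame of the box. The center-of-mass velocity $\mathbf V$ is Gaussian, of order $1/L$, and independent of the internal motion. We write $\beta=1/k_BT$ and $n=N/L^2$, and may assume that $L$ is large.

Averages include a uniform choice of the tagged label $i$, and $\|X\|_p=\langle|X|^p\rangle^{1/p}$. For a random field, the norm also includes the spatial average over the box. Distances between particles are measured on the torus.

For a function $\psi\ge0$, let $\psi^\sharp(\mathbf x)$ be its supremum within distance $a+2$ of $\mathbf x$. Define

$$
h_j=1+\sum_{l\ne j,\ r_{jl}<a}r_{jl}^{-\nu-2}.
$$

**Lemma 1.** *For every finite $p\ge1$,*

$$
\Big\|\sum_jh_j\sup_{|\mathbf y-\mathbf r_j|\le a}\psi(\mathbf y)\Big\|_p\le C_p\int\psi^\sharp\,d\mathbf x.\tag{S1}
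$$

*The same holds when positions are measured from $\mathbf r_i$.*

*Proof.* We first derive a bound of Ruelle's type [15]. Given at most $N$ particles, the points farther than $r_0=(2\pi n)^{-1/2}$ from all of them cover at least half the box. The mean insertion energy over these points is at most $2n\int_{r>r_0}\max_{\alpha\beta}\phi_{\alpha\beta}\,d\mathbf r$. By Jensen's inequality, adding a particle multiplies the configuration integral by at least $L^2/\zeta$, with $\zeta$ a constant.

Since $\phi\ge0$, the joint density of $m$ labeled particles is therefore at most

$$
(\zeta/L^2)^m\prod_{j<l\le m}e^{-\beta\phi(r_{jl})}.\tag{S2}
$$

Conditioning on $\mathbf r_i$ costs only one more factor $\zeta$.

Divide the box into square cells of side between $1/2$ and $1$. An integer moment of $\sum_{j\in\text{cell}}h_j$ expands into finitely many integrals of inverse powers of distances over a bounded region. These are bounded uniformly in $L$ by Eqs. (2) and (S2). Minkowski's inequality over the cells gives Eq. (S1). ∎

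For a smooth periodic vector field $\mathbf g$, let $P_g=\sum_j\mathbf g(\mathbf r_j)\cdot\mathbf p_j$. At fixed positions this is a centered Gaussian variable, so Lemma 1 gives

$$
\|P_g\|_p^2\le C_p\int(|\mathbf g|^\sharp)^2.\tag{S3}
$$

If $\mathbf g$ contains only wave numbers $k\le2$, then

$$
\int(|\mathbf g|^\sharp)^2\le C\int\big(|\mathbf g|^2+|\nabla\nabla\mathbf g|^2\big)\le C\int|\mathbf g|^2,\tag{S4}
$$

by the local Sobolev inequality and Parseval's identity.

The next lemma uses momentum conservation. It extends the familiar second-moment sum rule [1,16] to higher moments. Put

$$
\mathcal N(g)^2=\int(|\nabla\mathbf g|^\sharp)^2,\qquad \mathbf g_0=\mathbf g,\qquad \mathbf g_{k+1}=(\mathbf g_k\cdot\nabla)\mathbf g_k .
$$

**Lemma 2.** *For $p=2^m$ with $m\ge1$,*

$$
\|\dot P_g\|_p\le C_p\sum_{k=0}^{m-1}\mathcal N(g_k)^{2^{-k}}.\tag{S5}
$$

*If $\mathbf g$ vanishes near the origin, the same bound holds for the time derivative of $\sum_j\mathbf g(\mathbf r_j-\mathbf r_i)\cdot\mathbf p_j$.*

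*Proof.* With $\mathbf g$ evaluated at $\mathbf r_j$ in each term, write

$$
\dot P_g=\sum_j\big[\mathbf p_j\cdot(\mathbf v_j\cdot\nabla)\mathbf g-k_BT\,\nabla\!\cdot\mathbf g\big]+k_BT\,\delta_g,\qquad
\delta_g=\sum_j\big[\nabla\!\cdot\mathbf g+\beta\,\mathbf g\cdot\mathbf F_j\big].
$$

At fixed positions, the first sum has independent centered terms. By the Marcinkiewicz–Zygmund inequality, its conditional $p$-norm is at most $C_p(\sum_j|\nabla\mathbf g(\mathbf r_j)|^2)^{1/2}$. Lemma 1 bounds its full norm by $C_p\mathcal N(g)$.

Let $\mathcal D=\sum_j\mathbf g(\mathbf r_j)\cdot\nabla_j$. Integration by parts gives $\langle\delta_gY\rangle=-\langle\mathcal DY\rangle$. There are no boundary terms, because the Boltzmann weight vanishes faster than any power when two particles coincide. Direct differentiation gives $\mathcal D\delta_g=\delta_{g_1}-Q_g$, where

$$
Q_g=\sum_j\operatorname{tr}\big[(\nabla\mathbf g(\mathbf r_j))^2\big]+\beta\sum_{j<l}\mathbf g_{jl}\cdot\nabla\nabla\phi(r_{jl})\cdot\mathbf g_{jl},
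\qquad \mathbf g_{jl}=\mathbf g(\mathbf r_j)-\mathbf g(\mathbf r_l).
$$

Equation (2) and Lemma 1 give $\|Q_g\|_p\le C_p\mathcal N(g)^2$.

Choosing $Y=\delta_g$ and using $\langle\delta_{g_1}\rangle=0$ yields $\|\delta_g\|_2^2=\langle Q_g\rangle$. Choosing $Y=\delta_g^{2p-1}$ and applying Hölder's inequality yields

$$
\|\delta_g\|_{2p}^2\le(2p-1)\big(\|Q_g\|_p+\|\delta_{g_1}\|_p\big).
$$

Induction on $m$ proves Eq. (S5).

For the centered version, condition on $\mathbf r_i=0$. Every $\mathbf g_k$ vanishes near the origin, so the same calculation applies. The motion of the center adds the term $-\sum_{j\ne i}\mathbf p_j\cdot(\mathbf v_i\cdot\nabla)\mathbf g$. Its norm is at most $C_p\mathcal N(g)$, by Eq. (S3) and the independence of $\mathbf v_i$. ∎

Applied to sine and cosine fields, Lemma 2 gives $\|\partial_t\mathbf j(\mathbf k)\|_2\le CkL$. Hence $\mu_\tau,M_\tau\le C$. Also, $w\le\|\mathbf v_i-\mathbf V\|_4\le C$.

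**Lemma 3.** *We have $\varepsilon\le C$. Let $\Psi(\mathbf x)$ be a random field containing only wave numbers $k\le k_c$; it may depend on the whole trajectory. For any time $s$ and for $p=2,4$,*

$$
\|\Psi(\mathbf r_i(s))\|_p^p\le\|\Psi\|_p^p+\varepsilon\|\Psi\|_{2p}^p.\tag{S6}
$$

*Proof.* Let $\rho_{\mathbf k}=\sum_je^{-i\mathbf k\cdot\mathbf r_j(s)}$, so that $S(\mathbf k)=\langle|\rho_{\mathbf k}|^2\rangle/N$. The field $\xi(\mathbf x)=N^{-1}\sum_{0<k\le4k_c}\rho_{\mathbf k}e^{i\mathbf k\cdot\mathbf x}$ has $\|\xi\|_2=\varepsilon$. Since $|\Psi|^p$ contains only wave numbers up to $4k_c$,

$$
\frac1N\sum_i|\Psi(\mathbf r_i(s))|^p=\frac1{L^2}\int|\Psi|^p(1+\xi)\,d\mathbf x.
$$

The Schwarz inequality gives Eq. (S6).

To bound $\varepsilon$, average the particle density over a disk of radius $1/4$. The form factor of this disk exceeds $1/2$ for $k\le4$. The mean square of the averaged density is thus at least $n^2\varepsilon^2/4$, and it is bounded by Lemma 1. ∎

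## II. Mean-squared thermal displacement

*Proof of Theorem 1.* Let $dg(\omega)$ be the spectral measure of the stationary velocity $\mathbf v_i-\mathbf V$. The window average of $\cos\omega s$ is $\sin^2y/y^2$, with $y=\omega t/2$, and

$$
\frac{\sin^2y}{y^2}\le\frac1{1+y^2/3}.\tag{S7}
$$

For $y^2\ge3/2$ this follows from $\sin^2y\le1$. For smaller $y$ it follows from $\sin^2y\le y^2-y^4/3+2y^6/45$. Consequently,

$$
U(t)=\int\Big(1-\frac{\sin^2y}{y^2}\Big)\frac{dg}{\omega^2}\ \ge\ \int\frac{dg}{\omega^2+12/t^2}.\tag{S8}
$$

For any jointly stationary, mean-square differentiable vector $\mathbf A$, the Schwarz inequality in the spectral representation gives

$$
\langle(\mathbf v_i-\mathbf V)\cdot\mathbf A\rangle^2\le\Big(\|\dot{\mathbf A}\|_2^2+\frac{12}{t^2}\|\mathbf A\|_2^2\Big)\int\frac{dg}{\omega^2+12/t^2}.\tag{S9}
$$

Therefore

$$
\sqrt{U(t)}\ \ge\ \Big(\int\frac{dg}{\omega^2+12/t^2}\Big)^{1/2}\ \ge\ \frac{\langle(\mathbf v_i-\mathbf V)\cdot\mathbf A\rangle}{\|\dot{\mathbf A}\|_2+\sqrt{12}\,\|\mathbf A\|_2/t}.\tag{S10}
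$$

**Choice of $\mathbf A$.** Let $\sum'$ run over the wave vectors of the box with $1/\Lambda\le k\le k_c$. Define

$$
\mathsf G(\mathbf x)=\frac1{L^2}{\sum}'\,\frac{e^{i\mathbf k\cdot\mathbf x}}{k^2}\Big(\frac{\mathsf 1-\hat{\mathbf k}\hat{\mathbf k}}{\mu}+\frac{\hat{\mathbf k}\hat{\mathbf k}}{M}\Big),\qquad
I=\frac1{L^2}{\sum}'\frac1{k^2}=\frac{\ln(k_c\Lambda)}{2\pi}+O(1).
$$

If the constant in $\gamma$ is large enough, the condition $\gamma<1$ ensures $I\ge1$. Summing over wave vectors gives

$$
\int|\mathsf G|^2\le CJ^2\Lambda^2,\qquad \int|\nabla\mathsf G|^2\le J^2I,\qquad \int|\nabla\nabla\mathsf G|^2\le CJ^2,
$$

together with $|\mathsf G|\le JI$ and $|\nabla\mathsf G|\le CJ$. If $\mathbf g$ is a translate of a row of $\mathsf G$, these bounds and Eq. (S4) give $\mathcal N(g)\le CJ\sqrt I$ and $\mathcal N(g_1)\le CJ^2I$.

Set $\mathbf B(\mathbf x,s)=\sum_j\mathsf G(\mathbf x-\mathbf r_j(s))\,\mathbf p_j(s)$. Equations (S3)–(S5) imply

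$$
\|\mathbf B\|_8\le CJ\Lambda,\qquad \|\nabla\mathbf B\|_8+\|\partial_s\mathbf B\|_4\le CJ\sqrt I,\qquad \|\nabla\nabla\mathbf B\|_8\le CJ.\tag{S11}
$$

The same bounds hold for time averages of these fields. We choose

$$
\mathbf B_\tau(\mathbf x)=\frac1\tau\int_0^\tau\mathbf B(\mathbf x,s)\,ds,\qquad \mathbf A=\frac1\tau\int_0^\tau\mathbf B_\tau(\mathbf r_i(s))\,ds.
$$

Lemma 3 gives $\|\mathbf A\|_2\le CJ\Lambda$. Hence both $\|\mathbf A\|_2/t$ and $|\langle\mathbf V\cdot\mathbf A\rangle|$ are at most $CJ$.

**Numerator.** The Maxwell distribution gives, at equal times,

$$
\langle\mathbf v_i\cdot\mathbf B(\mathbf r_i,0)\rangle=k_BT\operatorname{tr}\mathsf G(0)=k_BT\,JI.
$$

The difference $\mathbf A-\mathbf B(\mathbf r_i(0),0)$ is the average over $s,s'\in[0,\tau]$ of

$$
\int_0^s(\partial_u\mathbf B)(\mathbf r_i(s'),u)\,du+\int_0^{s'}\mathbf v_i(u)\cdot\nabla\mathbf B(\mathbf r_i(u),0)\,du.
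$$

By Hölder's inequality, Lemma 3, and Eq. (S11), its 2-norm is at most $C\tau J\sqrt I$. Thus

$$
\langle(\mathbf v_i-\mathbf V)\cdot\mathbf A\rangle\ge k_BT\,JI-C\tau J\sqrt I.\tag{S12}
$$

**Denominator.** Put $\boldsymbol\sigma(\mathbf x)=[\mathbf B(\mathbf x,\tau)-\mathbf B(\mathbf x,0)]/\tau$. Shifting the time origin gives

$$
\dot{\mathbf A}=\frac1\tau\int_0^\tau\boldsymbol\sigma(\mathbf r_i(s))\,ds+\frac{\mathbf B_\tau(\mathbf r_i(\tau))-\mathbf B_\tau(\mathbf r_i(0))}{\tau}.\tag{S13}
$$

Parseval's identity and Eq. (3) yield

$$
\|\boldsymbol\sigma\|_2^2=\frac{k_BT}{L^2}{\sum}'\frac1{k^2}\Big[\frac{\mu_\tau(\mathbf k)}{\mu^2}+\frac{M_\tau(\mathbf k)}{M^2}\Big]\le k_BT\,JI.
$$

Also, $\|\boldsymbol\sigma\|_4\le CJ\sqrt I$. By Lemma 3, the first term of Eq. (S13) has 2-norm at most $\sqrt{k_BTJI}+CJ\sqrt{\varepsilon I}$.

The second term of Eq. (S13) equals

$$
\frac{\mathbf r_i(\tau)-\mathbf r_i(0)}\tau\cdot\nabla\mathbf B_\tau(\mathbf r_i(0))+\frac1\tau\int_0^\tau[\mathbf r_i(\tau)-\mathbf r_i(s)]\,\mathbf v_i(s):\nabla\nabla\mathbf B_\tau(\mathbf r_i(s))\,ds.
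$$

Hölder's inequality and Lemma 3 bound its 2-norm by $CJ\sqrt I\,(w+1/L)+CJ\tau$. The term $1/L$ accounts for $\mathbf V$, and $\sqrt I/L\le C$. Altogether,

$$
\|\dot{\mathbf A}\|_2+\sqrt{12}\,\|\mathbf A\|_2/t\le\sqrt{k_BTJI}+CJ\sqrt I\,(\sqrt\varepsilon+w)+CJ\tau.\tag{S14}
$$

Insert Eqs. (S12) and (S14) into Eq. (S10), and divide the numerator and denominator by $J\sqrt{k_BTI}$. This gives Eq. (4), with the $O(1)$ term of $I$ absorbed into $\gamma$. ∎

## III. Propagation of disturbances and local boosts

Propagation bounds with logarithmic corrections are known for anharmonic lattices [17]. We adapt their iteration to moving particles with singular cores. Set

$$
\alpha=\frac12+\frac1\nu<1 .
$$

**Lemma 4.** *From a canonical initial state, form a second one by independently resampling the momenta of all particles farther than $R$ from particle $i$. Denote its trajectory by a prime. If $R$ is large and $R\ge Ct_0(\ln R)^\alpha$, then with probability at least $1-CR^{-8}$,*

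$$
\sup_{|s|\le t_0}|\mathbf r_i(s)-\mathbf r_i'(s)|\le R^{-4}.
$$

*Proof.* Both initial states are canonical. Fix a smooth function $0\le\chi\le1$ that equals one on $[0,1]$ and vanishes beyond $2$. Consider

$$
E=\sum_j\chi\Big(\frac{r_{ji}}{4R}\Big)\Big[e^{\beta m_jv_j^2/4}+\sum_{l\ne j}\big(e^{\beta\phi(r_{jl})/2}-1\big)\Big].
$$

Equation (S2) and the Maxwell distribution give $\langle E\rangle+\langle|\dot E|\rangle\le CR^2$. By stationarity and $t_0\le R$, we have $\langle\sup_{|s|\le t_0}E\rangle\le CR^3$. Outside an event of probability $CR^{-8}$, both trajectories therefore satisfy $E\le R^{11}$ throughout.

In that case, every particle within $4R$ of particle $i$ has speed at most $v_*=C\sqrt{\ln R}$. It is also at least $d=c(\ln R)^{-1/\nu}\le1$ away from all other particles. Since $v_*t_0\le R/4$, these bounds hold for both trajectories in the fixed disk of radius $3R$ about $\mathbf r_i(0)$. There, the separation $d$ implies the packing bound

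$$
\sum_{l\ne j,\ r_{jl}\le a+1}r_{jl}^{-u}\le Cd^{-u}\qquad(u=\nu+1,\ \nu+2)\tag{S15}
$$

for every particle $j$ within $2R$ of $\mathbf r_i(0)$.

Take $s\ge0$; negative times are treated in the same way. Let $\mathcal B_m(s)$ be the disk about $\mathbf r_i(0)$ of radius $R-m(a+1)-v_*s$. Define

$$
D_m(s)=\min\Big\{\frac d4,\ \max_j|\mathbf r_j(s)-\mathbf r_j'(s)|\Big\},
$$

where the maximum runs over particles with at least one of their two copies in $\mathcal B_m(s)$.

By the speed bound, such a copy lay in $\mathcal B_m(s')$ at every earlier time $s'\ge0$. The two copies therefore had the same initial data, and both remain within $2R$ of $\mathbf r_i(0)$. For such a particle and $m\ge1$, we claim that

$$
|\mathbf F_j(s')-\mathbf F_j'(s')|/m_j\le\Omega^2D_{m-1}(s'),\qquad\Omega^2=Cd^{-\nu-2}.\tag{S16}
$$

There are two cases.

- If $D_{m-1}(s')=d/4$, the claim holds because each force is at most $Cd^{-\nu-1}$, by Eq. (S15).
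- Otherwise, every particle $l$ that interacts with $j$ in either trajectory has a copy in $\mathcal B_{m-1}(s')$. Hence $|\mathbf r_{jl}-\mathbf r_{jl}'|\le2D_{m-1}(s')<d/2$. The segment joining these two vectors stays at least $r_{jl}/2$ from the origin. The mean value theorem and Eqs. (2) and (S15) give the claim.

Integrating Eq. (S16) twice gives $D_m(s)\le\Omega^2\int_0^s(s-s')D_{m-1}(s')\,ds'$. Since $D_0\le1$,

$$
D_m(s)\le\frac{(\Omega t_0)^{2m}}{(2m)!}.
$$

Choose $m=\lfloor R/(2a+2)\rfloor$, so that particle $i$ remains in $\mathcal B_m(s)$. Because $\Omega=C(\ln R)^\alpha$, the hypothesis on $R$ gives $2m\ge e^2\Omega t_0$. Thus $D_m\le e^{-2m}$, which is smaller than both $d/4$ and $R^{-4}$ for large $R$. ∎

Let $z(s)=e^{i\mathbf q\cdot\mathbf r_i(s)}$, multiplied by an independent uniform phase so that it is stationary for every $\mathbf q$. Write $F(s)=\langle z^*(0)z(s)\rangle$, and define the local momentum

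$$
P=\sum_j\chi(r_{ji}/R)\,\hat{\mathbf q}\cdot\mathbf p_j,\qquad 1\le R<L/4.
$$

For every finite $p$,

$$
\|P\|_p\le C_pR,\qquad\|\dot P\|_p\le C_p.\tag{S17}
$$

The first bound is the centered form of Eq. (S3). For the second, subtract the conserved quantity $P_{\rm tot}=\hat{\mathbf q}\cdot\sum_j\mathbf p_j$ and apply Lemma 2 to $\mathbf g(\mathbf x)=[\chi(|\mathbf x|/R)-1]\hat{\mathbf q}$. Each $\nabla\mathbf g_k$ is $O(1/R)$ on an area $O(R^2)$, so $\mathcal N(g_k)=O(1)$. This step is specific to two dimensions.

From now on, constants may also depend on $q=|\mathbf q|$.

**Lemma 5.** *Under the conditions of Lemma 4, for $|s|,|s'|\le t_0$,*

$$
\langle P\,z^*(s')z(s)\rangle=ik_BTq\,(s-s')F(s-s')+O(R^{-3}).\tag{S18}
$$

*Proof.* The variable $Y=z^*(s')z(s)$ depends on $\mathbf V$ only through the factor $e^{i\mathbf q\cdot\mathbf V(s-s')}$. Gaussian integration over $\mathbf V$ shows that Eq. (S18) holds without error when $P$ is replaced by $P_{\rm tot}$.

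Write $P_{\rm tot}-P=\sum_{m\ge0}P_m$, where $P_m$ collects the particles with $R_m<r_{ji}(0)\le2R_m$ and $R_m=2^mR$. Then $\|P_m\|_2\le CR_m$. Let $Y_m$ be the value of $Y$ after resampling the momenta beyond $R_m$.

At fixed positions, $P_m$ is centered and independent of $Y_m$, so $\langle P_mY_m\rangle=0$. Lemma 4 gives $\|Y-Y_m\|_2\le CR_m^{-4}$. Hence $|\langle P_mY\rangle|\le CR_m^{-3}$, and summing over $m$ completes the proof. ∎

## IV. Self-intermediate scattering function

*Proof of Theorem 2.* Write $F(s)=\int e^{i\omega s}d\Sigma(\omega)$, where $\Sigma$ is a probability measure. With $x=\omega/\lambda$, define

$$
f(\lambda)=\int\frac{d\Sigma}{1+x^2},\qquad b(\lambda)=\int\frac{x^2\,d\Sigma}{(1+x^2)^2}.
$$

The function $f$ is nondecreasing. Put $\ell=\ln(1/\lambda)$, and assume that $\lambda$ is small and $L\ge\lambda^{-2}$. We write $O(\ell^{-\infty})$ for a term that is $O(\ell^{-p})$ for every $p$, uniformly in such $L$. The aim is to show that $f(\lambda)=O(\ell^{-\infty})$.

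Fix $\eta>0$ with $\theta=\alpha+3\eta<1$, and set

$$
t_0=\frac{\ell^{\eta}}{\lambda},\qquad R=\frac{\ell^{\alpha+2\eta}}{\lambda},\qquad\lambda_1=\frac1R,\qquad W=f(\lambda)-f(\lambda_1).
$$

For large $\ell$, Eqs. (S17) and (S18) apply, and $\lambda/\ell\le\lambda_1\le\lambda/2$.

**Filtered variables.** Let

$$
Z=\int h(s)z(s)\,ds,\qquad h(s)=\frac\lambda2e^{-\lambda|s|}.
$$

The Fourier transform of $h$ is $(1+x^2)^{-1}$. Define $Z_1$ in the same way with $\lambda_1$, and put $X=Z-Z_1$. Pointwise, $|Z|\le1$, $|X|\le2$, $|\dot Z|\le\lambda$, and $|\dot Z_1|\le\lambda_1$.

The differences $f(\lambda)-f(\lambda/2)$ and $f(2\lambda)-f(\lambda)$ have the respective integrands

$$
\frac{3x^2}{(1+x^2)(1+4x^2)}\qquad\text{and}\qquad\frac{3x^2}{(1+x^2)(4+x^2)}.
$$

Both differences are therefore at least $\frac34b(\lambda)$. Using the first at $\lambda$ and the second at $\lambda_1$ gives $b(\lambda),b(\lambda_1)\le\frac43W$. The spectral representation now yields

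$$
\|Z\|_2^2\le f(\lambda),\qquad\|X\|_2^2\le W,\qquad\|\dot Z\|_2^2\le\tfrac43\lambda^2W,\qquad\|\dot Z_1\|_2^2\le\tfrac43\lambda_1^2W.\tag{S19}
$$

We next estimate $\langle PZ^*\dot Z\rangle$ from both sides.

**Lower bound.** By definition,

$$
\langle PZ^*\dot Z\rangle=-\iint h(s')h'(s)\,\langle Pz^*(s')z(s)\rangle\,ds\,ds' .
$$

Replace the average by the main term of Eq. (S18). The error from $|s|,|s'|\le t_0$ is $O(\lambda R^{-3})$. The error from the remaining times is $O(\lambda R\,e^{-\ell^\eta})$. Both are $O(\ell^{-\infty})$.

With $H=h*h$, the main term is $-ik_BTq\int sH'(s)F(s)\,ds$. The Fourier transform of $-sH'(s)$ is

$$
\frac{d}{dx}\frac{x}{(1+x^2)^2}=\frac{1-3x^2}{(1+x^2)^3}\ \ge\ \frac1{1+x^2}-\frac{5x^2}{(1+x^2)^2}.
$$

It follows that

$$
|\langle PZ^*\dot Z\rangle|\ge k_BTq\,\big[f(\lambda)-\tfrac{20}3W\big]-O(\ell^{-\infty}).\tag{S20}
$$

**Upper bound.** The time derivative of $PZ^*X$ has zero mean by stationarity. Hence

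$$
\langle PZ^*\dot Z\rangle=\langle PZ^*\dot Z_1\rangle-\langle\dot PZ^*X\rangle-\langle P\dot Z^*X\rangle.\tag{S21}
$$

Restrict each average on the right to the event where $|P|\le\ell^\eta R$ and $|\dot P|\le\ell^\eta$. By the pointwise bounds above and Eq. (S17) with arbitrarily large $p$, the complement contributes $O(\ell^{-\infty})$.

On this event, apply the Schwarz inequality and Eq. (S19). The first two terms are at most $C\ell^\eta\sqrt{f(\lambda)W}$. The third is at most $C\ell^\eta R\lambda W=C\ell^\theta W$. Combining these bounds with Eq. (S20) gives

$$
f(\lambda)\le C\ell^\eta\sqrt{f(\lambda)W}+C\ell^\theta W+O(\ell^{-\infty}).
$$

The first term on the right is at most $\frac12f(\lambda)+C\ell^{2\eta}W$, and $2\eta<\theta$. Also, $W\le f(\lambda)-f(\lambda/\ell)$. We conclude that

$$
f(\lambda/\ell)\le(1-c\,\ell^{-\theta})\,f(\lambda)+O(\ell^{-\infty}).\tag{S22}
$$

**Iteration.** Let $\lambda_*=e^{-\ell_*}$ be small, with $L\ge\lambda_*^{-2}$. Start at $\lambda=\lambda_*^{1/2}$ and divide $\lambda$ by $\ell_*$ a total of $m=\lfloor\ell_*/(2\ln\ell_*)\rfloor$ times. Throughout, $\lambda\ge\lambda_*$ and $\ell_*/2\le\ell\le\ell_*$. Equation (S22) and the monotonicity of $f$ give

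$$
f(\lambda_*)\le\exp\big(-c\,m\,\ell_*^{-\theta}\big)+m\,O(\ell_*^{-\infty})=O(\ell_*^{-\infty}),\tag{S23}
$$

where the last step uses $\theta<1$.

**Center-of-mass frame.** Since $F(s)=F_s(\mathbf q,s)\langle e^{i\mathbf q\cdot\mathbf Vs}\rangle$, we have $|F_s-F|\le Cs^2/L^2$. The function $F_s$ is also positive definite. Define $f_s$ from its spectral measure, as $f$ was defined from that of $F$. Because $f(\lambda)=\int hF\,ds$, and likewise for $f_s$,

$$
f_s(\lambda)\le f(\lambda)+C(\lambda L)^{-2}.
$$

Take $\lambda_*=\max(\sqrt{12}/t,\ L^{-1/2})$. Equation (S7) and the monotonicity of $f_s$ give

$$
0\le\overline{F_s}(\mathbf q,t)\le f_s(\sqrt{12}/t)\le f_s(\lambda_*)\le f(\lambda_*)+C\lambda_*^2.
$$

Finally, $\ell_*\ge\frac12\ln\Lambda-C$, so Eq. (S23) proves Eq. (7) for large $\Lambda$. Bounded $\Lambda$ is covered by enlarging the constant. ∎
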